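\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fM}{\mathcal{M}_\theta(X)}
\newcommand{\sM}{M_\theta(X)}
\newcommand{\red}{/\!/}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
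\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title[$(G,h)$--constellations for arbitrary stability parameters]{Moduli spaces of $(G,h)$--constellations for arbitrary stability parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a reductive group $G$ act on an affine scheme $X$ of finite type over $\CC$. Becker and Terpereau constructed the moduli space $\sM$ of $\theta$--stable $(G,h)$--constellations when $\theta$ has finitely many negative values. We construct $\sM$, as a locally ringed space, for every summable $\theta$. For each infinite $G$ we determine which quasicompact spaces arise: they are exactly the complements, in a projective scheme, of countably many closed subsets defined over a common finitely generated field. In particular the moduli functor need not be corepresented by any scheme. For connected $G$ and the regular representation, $\sM$ is a scheme for all $X$ and $\theta$ if and only if $G$ is a torus.
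\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a complex reductive group, $X$ an affine $G$--scheme of finite type and $h\colon\Irr G\to\NN_0$ a function. A $(G,h)$--constellation is a $G$--equivariant coherent sheaf on $X$ whose global sections contain each irreducible representation $\rho$ exactly $h(\rho)$ times. For finite $G$ and the regular representation, Craw and Ishii \cite{CI} studied the moduli of these sheaves using King's notion of stability \cite{Kin}. This notion depends on a weight $\theta_\rho$ for each $\rho$, subject only to
$$\sum_{\rho\in\Irr G}\theta_\rho h(\rho)=0 .$$

For infinite $G$ this sum is a series, and stability makes sense as soon as the series converges absolutely. Becker and Terpereau \cite[Theorem 4.3]{BT} proved that the functor $\fM$ of $\theta$--stable constellations is corepresented by a quasiprojective scheme, provided that $\theta$ is rational and that
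$$D_-:=\{\rho\in\Irr G\mid\theta_\rho<0\}$$
is finite. Their spaces include the invariant Hilbert schemes of Alexeev and Brion \cite{AB} with $h(\rho_0)=1$, where $\rho_0$ is the trivial representation. The hypothesis on $D_-$ bounds the stable constellations and leaves only finitely many Hilbert functions of subsheaves to be tested. It is kept by Terpereau and Zamora \cite{TZ}, who showed that $\theta$--stability differs from the GIT--stability of \cite{BT} and compared the two Harder--Narasimhan filtrations. We know of no construction without it.

Here we remove this hypothesis and describe the spaces that appear. Call a locally ringed space over $\CC$ \emph{admissible} if it is isomorphic to
\begin{equation}\label{adm}
Y\setminus\bigcup_{k\geq1}Z_k ,
\end{equation}
with the restriction of $\OO_Y$ as structure sheaf, where the closed subscheme $Y\subset\PP^N$ and the closed subsets $Z_k\subset\PP^N$ are all defined over one finitely generated subfield of $\CC$. Examples are the quasiprojective schemes, the scheme $\Aff^1\setminus\ZZ$, which is not of finite type, and the space $\Aff^2\setminus\ZZ^2$, which is not a scheme.

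\begin{mainthm}\label{A}
Let $\theta\in\RR^{\Irr G}$ be any stability parameter (Definition \ref{param}). There is a locally ringed space $\sM$ with the following properties.
\begin{enumerate}
\item On noetherian $\CC$--schemes, $\Mor(\,\cdot\,,\sM)$ is the \'etale sheafification of $\fM$. In particular, the $\CC$--points of $\sM$ are the isomorphism classes of $\theta$--stable $(G,h)$--constellations.
\item $\sM$ corepresents $\fM$ among locally ringed spaces over $\CC$.
\item $\sM$ is the directed union of admissible open subspaces $M_{\theta,E}$, indexed by the non--empty finite subsets $E\subset D_-$. Each $M_{\theta,E}$ is a countable intersection of open subsets of one of the moduli schemes of \cite{BT}.
\end{enumerate}
\end{mainthm}

The description in (3) cannot be improved for any infinite group.

\begin{mainthm}\label{B}
Fix an infinite reductive group $G$. A locally ringed space is admissible if and only if it is quasicompact and isomorphic to $\sM$ for some $X$, $h$ and $\theta$. One can take $\theta$ rational and $h(\rho_0)=1$.
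\end{mainthm}

The next result shows that one cannot remain among schemes or among quasicompact spaces. The first obstruction occurs even for the Hilbert function of Craw and Ishii.

\begin{mainthm}\label{C}
Let $G$ be an infinite reductive group.
\begin{enumerate}
\item There are $X$, $h$, $\theta$ such that no scheme corepresents $\fM$ among schemes.
\item There are $X$, $h$, $\theta$ such that $\sM$ is not quasicompact.
\item Let $G$ be connected and $h(\rho)=\dim\rho$. Then $\sM$ is a scheme for all $X$ and $\theta$ if and only if $G$ is a torus.
\end{enumerate}
\end{mainthm}

Theorem \ref{B} is in the spirit of the results of Reineke \cite{Rei} and Hille \cite{Hil}, who realize projective schemes as quiver Grassmannians and quiver moduli. There the equations of the scheme are written into a representation or an algebra. In our situation one finitely generated algebra has to detect infinitely many closed subsets of unbounded degree. We achieve this with a system of linear equations whose solution in degree $n$ is computed from the digits of $n$. The underlying recursion is that of the regular sequences of Allouche and Shallit \cite{AS}.

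Section \ref{s1} contains the definitions and a study of subsheaves in families. In Section \ref{s2} we compare $\theta$ with parameters to which \cite{BT} applies and deduce Theorem \ref{A}. Theorem \ref{B} and the first two parts of Theorem \ref{C} are proved in Section \ref{s3}, and the last part in Section \ref{s4}. Section \ref{s5} lists what remains open.

\section{$(G,h)$--constellations}\label{s1}

We first put the stability condition of \cite{BT} in a form which only involves Hilbert functions. Then we show that in a family it fails on a countable union of closed subsets. Parameter schemes are noetherian and defined over $\CC$, and subsheaves are $G$--equivariant and coherent.

\subsection{Definitions}

For an equivariant sheaf $\F$ on $X$ put $\F_\rho=\Hom^G(V_\rho,H^0(\F))$ and $h_\F(\rho)=\dim\F_\rho$. We say that $\F$ is \emph{generated in} $E\subset\Irr G$ if its isotypic components of type $\rho\in E$ generate it, and that $\F$ \emph{meets} $E$ if one of these components is non--zero. A \emph{family} of $(G,h)$--constellations over $S$ is an equivariant coherent sheaf $\FF$ on $X\times S$ whose sheaves of covariants $\FF_\rho$ are locally free of rank $h(\rho)$ on $S$.

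Being generated in $E$ is an open condition in a family. Indeed, the cokernel of the evaluation map is generated by finitely many of its sheaves of covariants, and these are coherent on $S$.

\begin{definition}\label{param}
A \emph{stability parameter} is a non--zero $\theta\in\RR^{\Irr G}$ which vanishes wherever $h$ does and satisfies
$$\|\theta\|:=\sum_\rho|\theta_\rho|h(\rho)<\infty,\qquad \sum_\rho\theta_\rho h(\rho)=0 .$$
For $h'\leq h$ put $\theta(h')=\sum_\rho\theta_\rho h'(\rho)$, and put $\theta(\F')=\theta(h_{\F'})$. A $(G,h)$--constellation $\F$ is \emph{$\theta$--stable} if $\theta(\F')>0$ for every subsheaf $0\neq\F'\subsetneq\F$ generated in $D_-$. The same definition applies over any algebraically closed field $\Omega\supset\CC$. The functor $\fM$ sends $S$ to the set of isomorphism classes of families over $S$ with $\theta$--stable geometric fibres.
\end{definition}

\begin{lem}\label{basic}
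A constellation $\F$ is $\theta$--stable if and only if $\theta(\F')>0$ for every proper subsheaf $\F'$ which meets $D_-$. In this case $\F$ is generated in a finite subset of $D_-$, and its equivariant endomorphisms are scalars.
\end{lem}

\begin{proof}
If $\F^-\subset\F'$ is generated by the components of $\F'$ in $D_-$, then $\theta(\F^-)\leq\theta(\F')$. This gives the criterion. For $\F'=\F$ it shows that a stable $\F$ is generated in $D_-$, hence in a finite subset by coherence.

After subtracting an eigenvalue, an endomorphism $f$ of $\F$ is not injective. Its image then has Hilbert function different from $h$. If $f\neq0$, this image is a non--zero proper subsheaf generated in $D_-$. Thus $\theta(\ker f)<0$, which contradicts the criterion.
\end{proof}

\subsection{Subsheaves in families}

Let $\FF$ be a family over $S$, let $h'\leq h$, and let $D\subset\Irr G$ be finite. Each element of $\Hom^G(V_\sigma,V_\rho\otimes\CC[X])$ induces a map $\FF_\rho\to\FF_\sigma$. The collections of subbundles $U_\rho\subset\FF_\rho$ of rank $h'(\rho)$, $\rho\in D$, which are preserved by all these maps with $\rho,\sigma\in D$, form a projective $S$--scheme $\mathrm{Gr}_D(h')$. Let $Z_D(h')\subset S$ be its image. These closed sets decrease as $D$ grows. Since $S$ is noetherian,
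\begin{equation}\label{stabilize}
Z(h'):=\bigcap_DZ_D(h')\quad\text{equals }Z_D(h')\text{ for some finite }D .
\end{equation}
As $Z_D(h')$ depends only on $h'|_D$, there are only countably many distinct sets $Z(h')$.

\begin{lem}\label{closed}
A geometric fibre of $\FF$ over $s\in S$ has a subsheaf with Hilbert function $h'$ if and only if $s\in Z(h')$. Hence the $\theta$--stable locus in $S$ is the complement of a countable union of sets $Z(h')$.
\end{lem}

\begin{proof}
Such a subsheaf is the same as a compatible system of points in the geometric fibres of the $\mathrm{Gr}_D(h')$. If $s\in Z(h')$, these fibres form a countable inverse system of non--empty projective schemes. The images of the transition maps are closed, so they stabilize, and the inverse limit is non--empty. The converse is clear, and the last assertion follows from Lemma \ref{basic}.
\end{proof}

The following estimate takes the place of the finiteness of Hilbert functions in \cite[Proposition 1.9]{BT}. For a finite set $E\subset\Irr G$ put $\HH_E=\bigoplus_{\rho\in E}\CC^{h(\rho)}\otimes V_\rho\otimes\OO_X$.

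\begin{prop}\label{gap}
Let $E\subset D_-$ be finite. There is $\delta>0$ such that $\theta(\F')\geq\delta$ whenever $\F$ is a $\theta$--stable constellation generated in $E$, over any $\Omega$, and $\F'$ is a proper subsheaf which meets $E$.
\end{prop}

\begin{proof}
Every such $\F$ is a geometric fibre of the universal family on the invariant Quot scheme $S=\Quot^G(\HH_E,h)$, which is quasiprojective \cite{Jan}. Let $S^\circ\subset S$ be the stable locus. The set of all $h'\leq h$ is compact in the product topology, and $\theta$ is continuous on it because $\|\theta\|<\infty$. The Hilbert functions of the subsheaves in question form the subset
$$H=\{h'\leq h\mid h'|_E\neq0,\ h'|_E\neq h|_E,\ Z(h')\cap S^\circ\neq\emptyset\}.$$
Suppose that $Z(h')\cap S^\circ=\emptyset$, and take $D$ as in \eqref{stabilize}. Every $h''$ which agrees with $h'$ on $D$ satisfies $Z(h'')\subset Z_D(h')=Z(h')$. So $H$ is closed, hence compact. Since $\theta$ is positive on $H$, the claim follows.
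\end{proof}

\section{The moduli space of $\theta$--stable $(G,h)$--constellations}\label{s2}

In this section we prove Theorem \ref{A}. The stable constellations generated in a given finite set are stable for a parameter with finitely many negative values. They therefore form a subspace of a known moduli scheme, and these subspaces can be glued.

\subsection{Comparison of stability parameters}\label{compare}

\begin{prop}\label{approx}
Let $\emptyset\neq E\subset D_-$ be finite. There is a rational stability parameter $\theta'$ with finitely many negative values such that every $\theta$--stable constellation generated in $E$ is $\theta'$--stable.
\end{prop}

\begin{proof}
Take $\delta$ from Proposition \ref{gap}. Replace $\theta_\rho$ by $|\theta_\rho|$ outside a large finite set containing $E$. Increase the values outside $E$ slightly, on the support of $h$, so that they and their $h$--weighted sum become rational. Finally adjust the values on $E$ so that they are rational and the total sum is zero. We obtain a rational parameter $\theta'$, with finitely many negative values, such that
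$$\|\theta'-\theta\|<\delta\qquad\text{and}\qquad\theta'_\rho\geq\theta_\rho\ \text{ for }\rho\notin E .$$
The set $D'_-$ where $\theta'$ is negative lies in $D_-$. Let $\F$ be $\theta$--stable and generated in $E$, and let $\F'\subsetneq\F$ meet $D'_-$. If $\F'$ meets $E$, then $\theta'(\F')>\theta(\F')-\delta\geq0$. Otherwise $\theta'(\F')\geq\theta(\F')>0$.
\end{proof}

For such a parameter $\theta'$ we use the following results \cite[Theorem 3.10, Proposition 4.1, Corollary 4.2, Theorem 4.3]{BT}. Stability for $\theta'$ is open in families. The $\theta'$--stable quotients $\HH_{D'_-}\to\F$ which induce isomorphisms $\CC^{h(\rho)}\to\F_\rho$ for $\rho\in D'_-$ form an open subscheme $Q$ of the invariant Quot scheme. It is invariant under $\Gamma'=\prod_{\rho\in D'_-}Gl_{h(\rho)}$ and consists of GIT--stable points for the action modulo scalars. The geometric quotient $M_{\theta'}(X)=Q/\Gamma'$ is quasiprojective and corepresents $\mathcal M_{\theta'}(X)$.

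By Lemma \ref{basic} the group $\Gamma'/\CC^*$ acts on $Q$ with trivial stabilizers. By Luna's slice theorem \cite{Lun}, $Q\to M_{\theta'}(X)$ is a principal bundle under this group. Hence every morphism $S\to M_{\theta'}(X)$ comes from a family \'etale locally. Two families which define the same morphism are locally isomorphic, since their local lifts to $Q$ differ by a point of $\Gamma'/\CC^*$. Thus
\begin{equation}\label{sheaf}
M_{\theta'}(X)\text{ represents the \'etale sheafification of }\mathcal M_{\theta'}(X).
\end{equation}

\subsection{Pro--open subspaces}

Let $Y$ be a scheme of finite type. A \emph{pro--open subspace} $Y^\circ\subset Y$ is a countable intersection of open subsets, with the restriction of $\OO_Y$. A morphism to $Y^\circ$ is a morphism to $Y$ with image in $Y^\circ$. Although $Y^\circ$ need not be a scheme, it is determined by its points with values in noetherian schemes.

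\begin{lem}\label{yoneda}
Let $T$ be a locally ringed space over $\CC$. Every natural transformation $\Mor(\,\cdot\,,Y^\circ)\to\Mor(\,\cdot\,,T)$ of functors on noetherian schemes is induced by a unique morphism $\psi\colon Y^\circ\to T$.
\end{lem}

\begin{proof}
For $y\in Y^\circ$ the scheme $\Spec\OO_{Y,y}$ maps to $Y^\circ$, so we obtain $\varphi_y\colon\Spec\OO_{Y,y}\to T$. This prescribes $\psi(y)$ and the map of stalks at $y$, and proves uniqueness. For existence we may assume that $Y=\Spec A$ and that $Y^\circ$ is the complement of the sets $V(f_{k,0},\dots,f_{k,r_k})$, $k\geq1$. Put $f_k=\sum_if_{k,i}u^i$ and
$$S=\Spec A[u][f_1^{-1},f_2^{-1},\dots].$$
This scheme is noetherian, and the flat projection $p\colon S\to Y$ has image $Y^\circ$. So we obtain $\varphi\colon S\to T$. The map $\xi\colon Y^\circ\to S$ which sends a point to the generic point of its fibre is continuous. By naturality $\psi=\varphi\circ\xi$, so $\psi$ is continuous.

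Let $a$ be a section of $\OO_T$ near $\psi(y)$. Choose a section $b$ of $\OO_Y$ near $y$ with germ $\varphi_y^*a$. Then $p^*b=\varphi^*a$ on a neighbourhood $W$ of $\xi(y)$. For $y'\in\xi^{-1}(W)$ the map $\OO_{Y,y'}\to\OO_{S,\xi(y')}$ is injective, so the germ of $b$ at $y'$ is $\varphi_{y'}^*a$. Hence $\psi$ is a morphism of locally ringed spaces.

By naturality, $\psi$ and $\varphi_y$ agree on all points and stalks of $\Spec\OO_{Y,y}$. Every morphism from a local scheme to $Y^\circ$ factors through some $\Spec\OO_{Y,y}$, so $\psi$ induces the given transformation.
\end{proof}

\begin{lem}\label{noscheme}
Let $\Sigma\subset\Aff^2$ be a countable Zariski dense set of closed points and $Y^\circ=\Aff^2\setminus\Sigma$. No scheme corepresents $\Mor(\,\cdot\,,Y^\circ)$ among schemes. In particular $Y^\circ$ is not a scheme.
\end{lem}

\begin{proof}
Suppose that $T$ does. By Lemma \ref{yoneda} and the universal property, the inclusion factors as $Y^\circ\xrightarrow{\psi}T\xrightarrow{\iota}\Aff^2$. Applying the universal property to $\Aff^2\setminus\{s\}$ for each $s\in\Sigma$ shows that $\iota(T)\cap\Sigma=\emptyset$.

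Choose non--empty affine open sets $V\subset T$ and $W\subset\Aff^2$ with $\psi(W\cap Y^\circ)\subset V$. As $W\cap Y^\circ$ contains all points of $W$ of codimension at most one, $\OO(W\cap Y^\circ)=\OO(W)$. So $\psi$ extends to a morphism $W\to V$, whose composition with $\iota$ is the inclusion. This is impossible because $W$ meets $\Sigma$.
\end{proof}

\subsection{Corepresentability}

The condition on the field of definition in \eqref{adm} comes from the following fact.

\begin{lem}\label{galois}
The group $G$ has a model over a finitely generated field $K\subset\CC$ such that $\Aut(\CC/K)$ acts trivially on $\Irr G$.
\end{lem}

\begin{proof}
Embed $G$ in $Gl_n$. Since $\Irr G$ is countable, we can choose one very general element $g_i$ in each connected component of $G$ so that the values at the $g_i$ separate the irreducible characters. Let $K$ be a finitely generated field of definition of $G$ which contains the entries and the eigenvalues of the $g_i$. Each $V_\rho$ is a summand of a tensor product of copies of $\CC^n$ and its dual, so its character takes values in $K$ at the $g_i$. These values do not change when $V_\rho$ is conjugated by an element of $\Aut(\CC/K)$.
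\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For each $E$ choose $\theta'=\theta'_E$ as in Proposition \ref{approx}. Let $M_{\theta,E}\subset M_{\theta'}(X)$ be the set of points whose constellation is $\theta$--stable and generated in $E$. The closed subsets $Z(h')\subset Q$ are $\Gamma'$--invariant, so they descend to $M_{\theta'}(X)$. By Lemma \ref{closed}, $M_{\theta,E}$ is pro--open.

To see that it is admissible, embed $M_{\theta'}(X)$ as an open subscheme of some projective $Y\subset\PP^N$. Enlarge the field $K$ of Lemma \ref{galois} so that the following are defined over it: the $G$--scheme $X$, the scheme $Q$ with its universal family, the morphism $Q\to Y\subset\PP^N$, and the open subset of $M_{\theta'}(X)$ of constellations generated in $E$. Conjugation by $\Aut(\CC/K)$ preserves Hilbert functions, hence each $Z(h')\subset Q$. The closure of the image of $Z(h')$ in $Y$ is therefore invariant under $\Aut(\CC/K)$, and so it is defined over $K$.

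Let $E\subset E'$. The constellations which are stable for both $\theta'_E$ and $\theta'_{E'}$ form an open subscheme in each of the two moduli schemes. By \eqref{sheaf} these open subschemes are canonically isomorphic. This identifies $M_{\theta,E}$ with the open subspace of $M_{\theta,E'}$ of constellations generated in $E$. These identifications are compatible, and we define
$$\sM:=\bigcup_EM_{\theta,E}.$$
This proves (3). A noetherian scheme $S$ is quasicompact. So every morphism $S\to\sM$ factors through some $M_{\theta,E}$, and every stable family over $S$ is generated in some $E$. Now (1) follows from \eqref{sheaf}.

For a locally ringed space $T$ the functor $\Mor(\,\cdot\,,T)$ is an \'etale sheaf, because a faithfully flat quasicompact morphism is an effective epimorphism of ringed spaces \cite[Exp.~VIII, \S5]{SGA}. By (1), a transformation $\fM\to\Mor(\,\cdot\,,T)$ factors uniquely through $\Mor(\,\cdot\,,\sM)$. Lemma \ref{yoneda}, applied to each $M_{\theta,E}$, gives (2).
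\end{proof}

Admissible spaces are noetherian topological spaces. Hence $\sM$ is quasicompact if and only if it equals some $M_{\theta,E}$, and it is then admissible. This is one implication of Theorem \ref{B}.

\section{Admissible spaces as moduli spaces}\label{s3}

Fix an infinite reductive group $G$ and a space \eqref{adm}, with $N\geq1$, defined over a finitely generated field $K$. After a reduction to graded algebras, we construct a family of algebras $A_y$, $y\in\PP^N$, and a parameter $\theta$ which is non--negative on all their ideals. It will vanish on a non--zero proper ideal exactly when $y$ lies in some $Z_k$.

\subsection{Reduction to graded algebras}

\begin{lem}\label{cone}
There is a graded $G$--algebra $W=\bigoplus_{i\geq0}W_i$, generated by $W_1$, such that $W_0=\CC$ and the $W_i$ are irreducible and pairwise non--isomorphic.
\end{lem}

\begin{proof}
For connected $G$ this is the coordinate ring of a cone of highest weight vectors. In general, the finite group $G/G^\circ$ acts on the dominant weights of $G^\circ$. Let $V$ be a $G$--module with a highest weight $\alpha\neq0$. If the highest weight vectors of weight $\alpha$ span a space of dimension $m$, its determinant is a line $\ell\subset\bigwedge^mV$. Let $W$ be the coordinate ring of the closure of $G\ell$. Then $W_i$ is dual to the span of $G\ell^i$ in the $i$--th symmetric power. For $i\geq1$ this span is the sum of one irreducible $G^\circ$--module of highest weight $im\alpha'$ for each conjugate $\alpha'$ of $\alpha$. The summands are non--isomorphic and $G$ permutes them transitively. Both assertions follow.
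\end{proof}

For a finitely generated $\NN_0$--graded algebra $A$ and a finitely generated $\NN_0$--graded $A$--module $F$, put $\widetilde A=\bigoplus A_i\otimes W_i$ and $\widetilde F=\bigoplus F_i\otimes W_i$. Since $W_iW_j=W_{i+j}$, the algebra $\widetilde A$ and the module $\widetilde F$ are finitely generated. The $G$--stable submodules of $\widetilde F$ are exactly the $\widetilde{F'}$ with $F'\subset F$ a graded submodule, and the same holds in families. We therefore regard $h$ and $\theta$ as functions of the degree $i$, extended by zero to the representations other than the $W_i$.

We will control submodules by the following inequality. The proof is the usual moment map argument, compare \cite[\S6]{Kin}. Let $\Lambda=\CC[\lambda,\mu]$ and let $R$ be another polynomial ring, both with the standard grading.

\begin{lem}\label{kron}
Let $(C,C')$ be $(\Lambda_m,\Lambda_{m+1})$ or $(\Lambda_m\otimes R_n,\Lambda_{m+1}\otimes R_{n+1})$. Let $e\colon C\to C'$ run through the multiplications by the monomials of $\Lambda_1$, respectively of $\Lambda_1\otimes R_1$. Let $V$ be a finite dimensional vector space, and let $U\subset V\otimes C$ and $U'\subset V\otimes C'$ be subspaces with $eU\subset U'$ for all $e$. Then
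$$\dim C\cdot\dim U'-\dim C'\cdot\dim U\geq0 .$$
Equality holds if and only if $U=V_0\otimes C$ and $U'=V_0\otimes C'$ for a subspace $V_0\subset V$. The same is true over any field $\Omega\supset\CC$.
\end{lem}

\begin{proof}
The data are defined over a finitely generated field, so we may work over $\CC$. Choose a hermitian product on $V$, and on polynomials use the product for which multiplication by a variable is adjoint to the partial derivative. By Euler's formula, $\sum e^*e$ and $\sum ee^*$ are positive scalars $\alpha$ on $C$ and $\alpha'$ on $C'$. Taking traces gives $\alpha\dim C=\alpha'\dim C'$. Let $\pi,\pi'$ be the orthogonal projections onto $U,U'$. In the Hilbert--Schmidt norm,
$$\alpha\dim U=\sum\|e\pi\|^2=\sum\|\pi'e\pi\|^2\leq\sum\|\pi'e\|^2=\alpha'\dim U' .$$
This is the inequality. Equality forces $e^*U'\subset U$ for all $e$, so that $U$ is stable under all $e_1^*e_2$. These operators generate $\End C$, because symmetric powers are irreducible under the general linear Lie algebra. Hence $U=V_0\otimes C$. Then $U'\supset V_0\otimes C'$, and the dimensions agree.
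\end{proof}

\subsection{A linear system which lists all closed subsets}

Let $K$ be the fraction field of $\mathfrak o=\ZZ[c_1,\dots,c_s]$, and put $R=\CC[z,x,x',y_0,\dots,y_N]$. For $g\in R$ we write $\bar g\in\CC[y]=\CC[y_0,\dots,y_N]$ for the restriction to $z=x=x'=0$.

\begin{prop}\label{system}
There are integers $q,\nu\geq2$, graded automorphisms $\sigma_1,\dots,\sigma_J$ of $R$, and matrices $C_1,\dots,C_J$ with entries in $R_q$, with the following properties.
\begin{enumerate}
\item For each $n\geq1$, the solutions $g\in R_n^\nu$ of $\sum_jC_j\sigma_j(g)=0$ form a line $\CC g_n$.
\item Let $f_0,\dots,f_N\in\mathfrak o[y]$ be forms. For infinitely many $n$, and a suitable scaling of $g_n$, the non--zero components of $\bar g_n$ are the forms $y_j^{\,n-\deg f_i}f_i$ with $0\leq i,j\leq N$ and $f_i\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the following linear operations on vectors $(\alpha,\beta,\varphi_0,\dots,\varphi_N)$. Each changes one coordinate:
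$$\beta\mapsto\alpha,\qquad\beta\mapsto y_j\beta,\qquad\beta\mapsto-\beta,\qquad\beta\mapsto c_j\beta,\qquad\varphi_i\mapsto\varphi_i+\beta .$$
Let $T_1,\dots,T_q$ be their matrices, whose entries have degree at most one in $y$. Put $\epsilon=(1,0,\dots,0)$. We can build terms in the coordinate $\beta$ and add them to the $\varphi_i$ one at a time. So any $(f_0,\dots,f_N)\in\mathfrak o[y]^{N+1}$ is the $\varphi$--part of $T_{b_1}\cdots T_{b_m}\epsilon$ for arbitrarily long words $b_1\cdots b_m$.

The unknown $g$ consists of elements $\gamma,o_{ij}\in R_n$ ($0\leq i,j\leq N$) and vectors $o,e_1,\dots,e_q,\eta\in R_n^{N+3}$. We impose three conditions.
\begin{enumerate}
\item[(a)] $\gamma$ involves only $x$, the vector $o$ involves neither $x$ nor $x'$, and the $e_b$ do not involve $x'$.
\item[(b)] After setting $z=1$,
$$o+\sum_{b=1}^qx^be_b(x',y)-\sum_{b=1}^qT_b\,e_b(x,y)-\gamma\epsilon=(x'-x^q)\,\eta .$$
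\item[(c)] $o_{ij}$ is obtained from the coordinate $\varphi_i$ of $o$ by substituting $z+y_j$ for $z$.
\end{enumerate}
A form is independent of certain variables if and only if it is invariant under doubling them. Also, $e_b(x',y)$ is obtained from $e_b$ by exchanging $x$ and $x'$. After homogenizing all equations to degree $n+q$ with powers of $z$, the system therefore has the required shape and is independent of $n$.

Write $\gamma=\gamma_0x^n$, set $z=1$, and expand $o+\sum_bx^be_b(x^q,y)=\sum_iw_i(y)x^i$. Then $w_0=o$, and $w_{qi+b}$ is the coefficient of $x^i$ in $e_b$. Equation (b) is solvable for a polynomial $\eta$, which is then unique, if and only if
$$w_i=\sum_{b=1}^qT_b\,w_{qi+b}+\delta_{i,n}\,\gamma_0\,\epsilon\qquad\text{for all }i\geq0 .$$
There is a unique sequence $0=i_0<i_1<\dots<i_m=n$ with $i_j=qi_{j-1}+b_j$ and $1\leq b_j\leq q$. This gives a bijection between integers $n\geq1$ and non--empty words $b_1\cdots b_m$. As $w_i=0$ for large $i$, descending induction yields the unique solution
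$$w_{i_j}=\gamma_0\,T_{b_{j+1}}\cdots T_{b_m}\epsilon\quad(0\leq j\leq m),\qquad w_i=0\ \text{ otherwise}.$$
Since $\deg w_{i_j}\leq m-j\leq n-i_j$, the resulting polynomials $o$, $e_b$, $\eta$ have degree at most $n$. This proves (1).

Take $\gamma_0=1$ and a word of length $m\geq2$ which produces $(f_0,\dots,f_N)$. Then $m<n$. The forms $\gamma,o,e_b,\eta$ have degree at most $m$ in $y$, so they vanish on $z=x=x'=0$. The coordinate $\varphi_i$ of $o$ is $z^{n-\deg f_i}f_i$, so $\bar o_{ij}=y_j^{\,n-\deg f_i}f_i$.
\end{proof}

A closed subset of $\PP^N$ defined over $K$ is the zero set of $N+1$ general forms of large degree in its ideal over $K$. Clearing denominators, we can therefore fix integers $n_1<n_2<\cdots$ such that
\begin{equation}\label{levels}
Z_k=\{y\in\PP^N\mid\bar g_{n_k}(y)=0\}.
\end{equation}

\subsection{The algebra $A$}

Put $L=(R^\nu)^J$ and define two maps on $L$ by
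$$\Delta_1(w_1,\dots,w_J)=z^q(w_2-w_1,\dots,w_J-w_1),\qquad\Delta_2(w_1,\dots,w_J)=\sum_jC_j\sigma_j(w_j).$$
After adding zero components, both take values in $R^l$ for some $l\geq2$. We identify $R^l$ with $\Lambda_{l-1}\otimes R$. For $n\geq1$, the common kernel of $\Delta_1$ and $\Delta_2$ on $L_n$ is the line $\ell_n$ spanned by $(g_n,\dots,g_n)$.

Let $M$ be the direct sum over all $n\geq0$ of the following five spaces, which we call the \emph{level} $n$ of $M$:
$$\begin{array}{lll}
M^a_n=L_n\otimes\Lambda_{2n}&&\text{in degree }10n+5,\\
M^d_n=\Lambda_{l-2}\otimes R_{n+q-1}&&\text{in degree }10n+6,\\
M^b_n=L_n\otimes\Lambda_{2n+1}&&\text{in degree }10n+7,\\
M^c_n=\Lambda_{l-1}\otimes R_{n+q}&&\text{in degree }10n+8,\\
M^p_n=\CC[y]_n&&\text{in degree }10n+9.
\end{array}$$
Let $P$ be the polynomial ring with two variables $u_\xi,v_\xi$ of degree $10$ for each variable $\xi$ of $R$. On the $j$--th of the $J$ summands of $M^a$ and of $M^b$, let
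$$u_\xi\text{ act by }\lambda^2\xi+\mu^2\sigma_j^{-1}(\xi),\qquad v_\xi\text{ act by }\lambda\mu\,\xi .$$
On $M^c$ and $M^d$ let $u_\xi$ act by $\xi$, on $M^p$ by $\bar\xi$, and on these three let $v_\xi$ act by zero. The displayed forms have no common zero on $\operatorname{Proj}R\times\PP^1$, so they define a finite morphism. Hence $M$ is a finitely generated $P$--module.

Next we define \emph{arrows}, which preserve the level. We regard $w\in M^a_n$ as an $L_n$--valued form $w(\lambda,\mu)$.
\begin{itemize}
\item $M^a\to M^b$: multiplication by $\lambda$ and by $\mu$.
\item $M^d\to M^c$: multiplication by the $\lambda\xi$ and the $\mu\xi$.
\item $M^a\to M^c$: the maps $w\mapsto\Delta_1(w(1,0))$ and $w\mapsto\Delta_2(w(0,1))$.
\item $M^a\to M^p$: the $\nu J$ components of $w\mapsto\overline{w(1,0)}$.
\end{itemize}
Extend them by zero to $M$. They are $P$--linear. For the map involving $\Delta_2$ this holds because $\sigma_j(\sigma_j^{-1}(\xi)w_j)=\xi\sigma_j(w_j)$. The product of any two arrows is zero. So $P$ and the arrows generate a commutative graded subalgebra $B\subset\End_\CC M$, concentrated in degrees congruent to $0,2,3,4$ modulo $10$. Put
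$$A=B\oplus M,\qquad M\cdot M=0 .$$
This is a finitely generated graded algebra with $A_0=\CC$.

Every homogeneous ideal of $\CC[y]=M^p$ is an ideal of $A$. Let $A_Y$ be the quotient of $A$ by the ideal of $Y$. For $y\in\PP^N(\Omega)$ let $A_y$ be the quotient of $A\otimes\Omega$ by the ideal of $y$. All the $A_y$ have the same Hilbert function $h$, namely $h(10n+9)=1$ and $h(i)=\dim A_i$ in the other degrees. We set $X=\Spec\widetilde{A_Y}$.

In a family of quotients of $A_Y$ with Hilbert function $h$, the ideal vanishes outside the degrees $10n+9$, by comparison of ranks. Such a family is thus a family of graded quotients of the homogeneous coordinate ring of $Y$ which have rank one in every degree, that is, a morphism to $Y$. Hence
\begin{equation}\label{hilb}
\Hilb^G_h(X)=Y,\quad\text{with fibre }\widetilde{A_y}\text{ at }y .
\end{equation}

\subsection{The parameter $\theta$}\label{theta}

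Let $I\subset A_y$ be a homogeneous ideal. Fix $k$ and write $n=n_k$ and $m=\dim L_n$. Let $I^a,\dots,I^p$ be the components of $I$ at level $n$. Put $\kappa=\dim I^c/\dim M^c_n$ and
$$\tau=\big((2n+1)\dim I^b-(2n+2)\dim I^a\big)+\big(\dim M^d_n\dim I^c-\dim M^c_n\dim I^d\big).$$
For rational numbers $0<t_k<s_k$, to be chosen below, define
$$\psi_k(I)=s_k\big((m+1)\tau+\kappa\big)+t_k\Big((m-1)\kappa-\frac{\dim I^a}{2n+1}+\dim I^p\Big).$$
This is a linear form in the five dimensions. We say that $I$ is \emph{full} at level $n$ if it contains this level. We say that $I$ is \emph{special} at level $n$ if
$$I^a=\ell_n\otimes\Lambda_{2n},\qquad I^b=\ell_n\otimes\Lambda_{2n+1},\qquad I^c=I^d=I^p=0 .$$
By \eqref{levels}, this can happen only if $y\in Z_k$.

\begin{lem}\label{cases}
\leavevmode
\begin{enumerate}
\item If $I^a\not\subset\ell_n\otimes\Lambda_{2n}$, then $\psi_k(I)\geq s_k$, with equality exactly when $I$ is full at level $n$.
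\item If $I$ is special at level $n$, then $\psi_k(I)=-t_k$. Otherwise $\psi_k(I)\geq0$, with equality only if $I^a\neq0$ or $I$ vanishes at level $n$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{kron} both summands of $\tau$ are non--negative integers. If $\tau\geq1$, then $\psi_k(I)\geq(m+1)s_k-mt_k>s_k$. Suppose that $\tau=0$. Then $I^a=U\otimes\Lambda_{2n}$ and $I^b=U\otimes\Lambda_{2n+1}$ for some $U\subset L_n$, and the spaces $I^c$, $I^d$ are both everything or both zero.

In the first case
$$\psi_k(I)=s_k+t_k(m-1-\dim U+\dim I^p).$$
If $I^p=0$, then $U$ is killed by evaluation at $y$, so it has codimension at least $\nu J\geq2$ and $\psi_k(I)>s_k$. If $I^p\neq0$, then $\psi_k(I)\geq s_k$, with equality exactly when $U=L_n$.

In the second case $\Delta_1(U)=\Delta_2(U)=0$. Hence $U\subset\ell_n$ and $\psi_k(I)=t_k(\dim I^p-\dim U)$. Both assertions follow.
\end{proof}

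The norm $\|\psi_k\|$ is at most $s_k$ times a constant which depends only on $n_k$. Choose positive rational numbers $r_0>r_1>\cdots$ and put $s_k=r_{k-1}-r_k$. If the $r_k$ tend to zero fast enough, then $r_k<s_k$, and $\sum_k\|\psi_k\|<\infty$ for every choice of rational $t_k$ with
$$r_k\leq t_k<s_k .$$
Note that $r_k=\sum_{j>k}s_j$. Choose also positive rational weights $\beta_i$ in the degrees $i>0$ with $B_i\neq0$, such that $\sum\beta_ih(i)=1$. We define
$$\theta=\beta+\sum_k\psi_k\ \text{ in positive degrees},\qquad\theta_0=-1-r_0 .$$
This is a rational stability parameter. The set $D_-$ consists of the degree $0$ and the degrees $10n_k+5$ and $10n_k+6$.

For $y\in Z_k$ let $I_k\subset A_y$ be the ideal generated by $\ell_{n_k}\otimes\Lambda_{2n_k}$ and by the levels $n_j$ with $j>k$. It is special at level $n_k$, and
\begin{equation}\label{Ik}
\theta(I_k)=r_k-t_k\leq0 .
\end{equation}

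\begin{prop}\label{ideals}
Let $y\in\PP^N(\Omega)$, and let $0\neq I\subsetneq A_y$ be a homogeneous ideal with $\theta(I)\leq0$. Then there is $k$ such that $y\in Z_k$, the ideal $I$ is special at level $n_k$, and $\theta(I)\geq r_k-t_k$. If equality holds, then $I$ agrees with $I_k$ at all levels $n_j$, and in particular $I\supset I_k$.
\end{prop}

\begin{proof}
We have $I=(I\cap B)\oplus(I\cap M)$ for reasons of degree. Suppose first that $I^a$ vanishes at all levels $n_j$. On each of the five summands of the image of $M$ in $A_y$, some variable of $P$ acts injectively. So either $I\cap B\neq0$, or $I$ is non--zero at all large levels. In both cases $\theta(I)>0$ by Lemma \ref{cases}(2), a contradiction.

Let $k$ be the first index such that $I$ contains some $0\neq w\in M^a_{n_k}$. For $j>k$ and $e=n_j-n_k$, applying the $v_\xi$ shows that $I$ contains $R_e(\lambda\mu)^ew$. This space does not lie in $\ell_{n_j}\otimes\Lambda_{2n_j}$, because $L$ is a free $R$--module and $\dim R_e\geq2$. By Lemma \ref{cases} we have $\psi_j(I)\geq s_j$ for $j>k$ and $\psi_j(I)\geq0$ for $j<k$. Hence
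$$0\geq\theta(I)\geq\psi_k(I)+r_k .$$
So $\psi_k(I)<0$, which means that $I$ is special at level $n_k$ and $\psi_k(I)=-t_k$. If $\theta(I)=r_k-t_k$, then $I$ vanishes at the levels $n_j$ with $j<k$ and is full at those with $j>k$.
\end{proof}

\subsection{The moduli space}

\begin{proof}[Proof of Theorem \ref{B}]
It remains to realize the space \eqref{adm}. Take $t_k=r_k$. By Proposition \ref{ideals} and \eqref{Ik}, the parameter $\theta$ is non--negative on all homogeneous ideals of all $A_y$ with $y\in\PP^N(\Omega)$. Moreover $\widetilde{A_y}$ is $\theta$--stable if and only if $y\notin\bigcup Z_k$.

Let $\F$ be any $\theta$--stable constellation on $X$ over $\Omega$, and let $\F'$ be the subsheaf generated by the line $\F_{\rho_0}$. It corresponds to a graded quotient of $A\otimes\Omega$ with Hilbert function at most $h$. The kernel contains a hyperplane of $M_1^p\otimes\Omega$, hence the ideal of a point $y\in\PP^N(\Omega)$. So $\F'=\widetilde{A_y/I}$ for some $I$, and $\theta(\F')=-\theta(I)\leq0$. Since $\rho_0\in D_-$, stability gives $\F'=\F$.

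Consequently, for every stable family $\FF$ over $S$, the sheaf $\FF\otimes\FF_{\rho_0}^{-1}$ is a quotient of $\OO_{X\times S}$. By \eqref{hilb}, the sheafification of $\fM$ is the functor of morphisms to $Y\setminus\bigcup Z_k$. Theorem \ref{A} and Lemma \ref{yoneda} give $\sM\cong Y\setminus\bigcup Z_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1)]
The space $\Aff^2\setminus\ZZ^2$ is admissible, with $K=\QQ$. Apply Theorem \ref{B} and Lemma \ref{noscheme}.
\end{proof}

\begin{remark}
One may instead require $\theta(\F')>0$ for \emph{all} non--zero proper subsheaves, as in \cite{Kin,CI}. This condition implies $\theta$--stability, and it fails on a union of sets $Z(h')$. So the proof of Theorem \ref{A} applies to it. Theorem \ref{B} holds for it as well, because by Proposition \ref{ideals} the two conditions agree in the examples just constructed.
\end{remark}

\subsection{Unboundedness}

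If $t_k$ is increased, the fibres over $Z_k$ acquire ideals on which $\theta$ is negative. An elementary modification as in Langton \cite{Lan} replaces them by stable constellations with generators of large degree.

\begin{proof}[Proof of Theorem \ref{C}(2)]
Take $Y=\PP^1$ and choose $n_k$ by Proposition \ref{system} with $f_0=f_1=y_1-ky_0$. Then $Z_k$ is the point $y=(1:k)$, and some component of $\bar g_{n_k}$ has a simple zero there. Choose $r_k<t_k<s_k$.

Fix $k$, and put $n=n_k$ and $I=I_k\subset A_y$. By Proposition \ref{ideals}, $I$ is the smallest homogeneous ideal of $A_y$ on which $\theta$ attains its minimum. Let $\mathscr A$ be the universal quotient of $A$ over $O=\OO_{\PP^1,y}$, and let $\pi$ be a uniformizer. Put
$$\mathscr A'=\ker(\mathscr A\to A_y/I),\qquad F=\mathscr A'/\pi\mathscr A' .$$
The $A$--module $F$ is finitely generated with Hilbert function $h$, and there is an exact sequence $0\to A_y/I\to F\to I\to0$. As $I$ lies in degrees greater than $10n_k$, no finite set of degrees generates all these modules. It remains to show that $F$ is stable.

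Let $F'\subset F$ be a graded submodule which meets $D_-$ and has $\theta(F')\leq0$. Let $I'\subset I$ be its image, and write $F'\cap(A_y/I)=I''/I$. Then
$$0\geq\theta(F')=\theta(I')+\theta(I'')-\theta(I).$$
By minimality of $\theta(I)$ we get $\theta(I')\leq0$ and $\theta(I'')\leq0$. If $I''=A_y$, then $\theta(I')\leq\theta(I)$, so $I'=I$ and $F'=F$.

Suppose that $I''\neq A_y$. If $I'=0$, then $\theta(I'')=\theta(I)$. So $I''$ and $I$ agree at all levels $n_j$, and $F'$ does not meet $D_-$, contrary to our assumption. Hence $I'\neq0$. Now both $I'$ and $I''$ are special at level $n$, so $F'$ has the same five dimensions as $I$ at this level.

Let $g$ span $\ell_n$ and put $L'=Og+\pi(L_n\otimes O)$. The components $a$ and $b$ of $F$ at level $n$ are $L'/\pi L'\otimes\Lambda_{2n}$ and $L'/\pi L'\otimes\Lambda_{2n+1}$. By Lemma \ref{kron}, the component $a$ of $F'$ is $U\otimes\Lambda_{2n}$, where $U$ is spanned by the class of $g+\pi g'$ for some $g'\in L_n$. Since the component $c$ of $F'$ is zero, $\Delta_1g'=\Delta_2g'=0$. Thus $g'\in\ell_n$, and $U$ is spanned by the class of $g$. Since the component $p$ of $F'$ is zero, all components of $\bar g$ vanish to order at least two at $y$. This is a contradiction.
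\end{proof}

\section{The regular representation}\label{s4}

In Section \ref{s3} we were free to choose $h$. We now prove Theorem \ref{C}(3), where $h(\rho)=\dim\rho$. For a torus all multiplicities are one, and this makes stability open. For any other connected group the multiplicities are large enough to contain a small version of the preceding construction.

\subsection{Diagonalizable groups}

\begin{prop}
If $G$ is diagonalizable and $h\leq1$, then $\theta$--stability is open in families for every $\theta$. Hence each $M_{\theta,E}$ is quasiprojective, and $\sM$ is a scheme locally of finite type.
\end{prop}

\begin{proof}
Let $x_1,\dots,x_r$ be generators of $\CC[X]$ of weights $\chi_1,\dots,\chi_r$. The subsheaves of a constellation $\F$ correspond to the subsets of the support of $h$ which contain $\rho+\chi_i$ whenever they contain $\rho$ and $x_i\F_\rho\neq0$. Let $\FF$ be a family over an integral scheme. By generic freeness, the cokernels of the $x_i$ on $\FF$ are flat over a dense open subset. There every map $x_i\colon\FF_\rho\to\FF_{\rho+\chi_i}$ has constant rank, so either all fibres are stable or none is. By noetherian induction, the stable locus of any family is constructible. It is closed under generization by Lemma \ref{closed}, hence open.
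\end{proof}

\subsection{Connected groups which are not tori}

We use an elementary fact. A function $\NN_0\to\NN_0$ which eventually agrees with a polynomial of degree $e\leq d$ is the Hilbert function of a finitely generated graded module over a polynomial ring in $d+1$ variables. To see this, let the leading term be $an^e/e!$, and subtract the Hilbert function of $a$ copies of a polynomial ring in $e+1$ variables. If these are shifted far enough and truncated in low degrees, the difference is non--negative and of smaller degree. One concludes by induction.

\begin{prop}
Let $G$ be connected and not a torus, and let $h(\rho)=\dim\rho$. There are $X$ and $\theta$ such that $X\red G=\Aff^2$ and
$$M_{\theta,\{\rho_0\}}\cong\Aff^2\setminus\{(2^n,3^n)\mid n\geq1\}.$$
In particular $\sM$ is not a scheme.
\end{prop}

\begin{proof}
\emph{Reduction to a ray.} Subdivide the dominant chamber into a fan of strictly convex rational cones. Some ray has a primitive generator $\omega$ with $\dim V_\omega>1$. By Weyl's formula, $f(i)=\dim V_{i\omega}$ is a strictly increasing polynomial of some degree $d\geq1$, and so $f(i)\geq i+1$.

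Let $C=\bigoplus V_\alpha$, the sum over the dominant weights. Multiply $V_\alpha$ and $V_{\alpha'}$ by the Cartan product if $\alpha$ and $\alpha'$ lie in a common cone, and by zero otherwise. This finitely generated algebra is the sum of the subalgebra $C'=\bigoplus V_{i\omega}$ and the ideal $C''$ formed by the other summands. Choose a Noether normalization $P=\CC[q_0,\dots,q_d]\subset C'$ with $q_j\in V_{10\omega}$. Since $C$ is finite over $P\oplus C''$, the latter is finitely generated.

Suppose that $A$ is a finite graded $P$--algebra with a retraction $A\to P$ and $\dim A_i=f(i)$. Place $A_i$ in degree $i\omega$, and let $A$ act on $C''$ through $P$. With the Cartan product on the second factor,
$$\widehat A=\bigoplus_\alpha(A\oplus C'')_\alpha\otimes V_\alpha$$
is a finitely generated $G$--algebra with Hilbert function $h$. The part of a $G$--stable ideal of $\widehat A$ along the ray is a homogeneous ideal of $A$. Conversely, every homogeneous ideal in the kernel of $A\to P$ gives a $G$--stable ideal of $\widehat A$ supported on the ray.

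\emph{The family.} Let $t=(t_1,t_2)\in\Aff^2$ and $T=\operatorname{diag}(1,2,3)$. Choose a finitely generated $P$--module $M'=\bigoplus M'_n$, on which the $q_j$ raise $n$ by one, with $\dim M'_n=f(10n+5)-3(n+1)$. In the degrees $10n+5$, $10n+7$ and $10n+8$ put
\begin{align*}
M^a_n&=(\CC^3\otimes\Lambda_n)\oplus M'_n,\qquad M^b_n=\CC^3\otimes\Lambda_{n+1},\\
M^c_n&=\CC^3/\CC(1,1,1)\oplus\CC^3/\CC(1,t_1,t_2)\oplus M'_n .
\end{align*}
On $\CC^3\otimes\Lambda$ let $q_0$ act by $\lambda$ and $q_1$ by $T^{-1}\mu$. Let $q_0$ act by the identity on the first summand of $M^c$, and $q_1$ by the identity on the second. All other actions outside $M'$ are zero. The maps
$$\varepsilon_1(w,w')=\lambda w,\qquad\varepsilon_2(w,w')=\mu w,\qquad\varepsilon_3(w,w')=\big(w(1,0),\,T^nw(0,1),\,w'\big)$$
from $M^a_n$ to $M^b_n$, $M^b_n$ and $M^c_n$ are $P$--linear. They make $M_t=M^a\oplus M^b\oplus M^c$ a module over
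$$B=P\oplus\bar P\varepsilon_1\oplus\bar P\varepsilon_2\oplus P\varepsilon_3,\qquad\bar P=P/(q_2,\dots,q_d),\qquad\varepsilon_i\varepsilon_j=0 .$$
Since $P\subset C'$ and $f$ is strictly increasing with $f(i)\geq i+1$, we have $\dim(B\oplus M_t)_i\leq f(i)$ for all $i$. Equality holds for $i=0$ and $i=10n+5$. Applying the fact above to each residue modulo $10$, we find a finitely generated $P$--module $M''$ which makes up the difference. Let the $\varepsilon_j$ kill $M''$, and form the square--zero extension $A_t=B\oplus(M_t\oplus M'')$.

The algebras $\widehat{A_t}$ are the fibres of a flat family over $\Aff^2$. Let $X$ be its total space. Then $X\red G=\Aff^2$. A family in $\Hilb^G_h(X)$ determines a morphism to $\Aff^2$ and is a quotient of the pullback of this family, hence equal to it. So $\Hilb^G_h(X)=\Aff^2$.

\emph{The parameter.} For $n\geq1$ and a $G$--stable ideal $I\subset\widehat{A_t}$, let $I^a,I^b,I^c$ be its multiplicity spaces in the degrees $10n+5$, $10n+7$, $10n+8$ along the ray. With $m=(n+3)f(10n+5)$ put
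$$\varphi_n(I)=m^2\dim I^c+m\big((n+1)\dim I^b-(n+2)\dim I^a\big)-\dim I^a .$$
Suppose that $\varphi_n(I)<0$. By the choice of $m$ we have $I^c=0$, and so $I^a\subset\CC^3\otimes\Lambda_n$. By Lemma \ref{kron} the bracket is a non--negative integer, and it must vanish. Thus $I^a=U\otimes\Lambda_n$ with $U\neq0$. Now $\varepsilon_3(I^a)=0$ gives $U=\CC(1,1,1)$ and $t=(2^n,3^n)$. Conversely, for this $t$ the ideal $I_n$ generated by $(1,1,1)\otimes\Lambda_n$ has $\varphi_n(I_n)\leq-1$, and it lies in the degrees $i\omega$ with $i\geq10n+5$.

Choose positive numbers $s_n$, and positive weights $\beta_\rho$ for $\rho\neq\rho_0$ with $\|\beta\|<\infty$, such that
$$\sum_{j>n}s_j\|\varphi_j\|+\sum_{i\geq10n}\beta_{i\omega}f(i)<s_n\qquad\text{for all }n\geq1 .$$
Put $\theta=\beta+\sum s_n\varphi_n$ away from $\rho_0$, and determine $\theta_{\rho_0}$ by $\theta(h)=0$. For $t=(2^n,3^n)$ we have $\theta(I_n)<0$. For every other geometric point $t$, the parameter $\theta$ is positive on all non--zero proper $G$--stable ideals. Applied to the sum of the non--trivial isotypic components, this also shows $\theta_{\rho_0}<0$. Theorem \ref{A} and Lemma \ref{yoneda} now identify $M_{\theta,\{\rho_0\}}$ as claimed.

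The points $(2^n,3^n)$ are Zariski dense, because the numbers $2^i3^j$ are pairwise distinct. By Lemma \ref{noscheme}, the open subspace $M_{\theta,\{\rho_0\}}$ of $\sM$ is not a scheme.
\end{proof}

\section{Outlook}\label{s5}

Theorem \ref{B} describes the quasicompact moduli spaces, and with Theorem \ref{A} it gives the local structure of all the others. It does not say how their open pieces may be glued.

\begin{ques}
Which increasing unions of admissible spaces are of the form $\sM$?
\end{ques}

We have only treated stable constellations. When $D_-$ is infinite, a semistable constellation may have an infinite descending chain of subsheaves on which $\theta$ vanishes, and the associated graded sheaf is then not coherent.

\begin{ques}
Can $\sM$ be compactified, relative to an affine scheme, by semistable quasicoherent sheaves with Hilbert function $h$?
\end{ques}

\begin{thebibliography}{SGA1}

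\bibitem[AB]{AB} V.~Alexeev and M.~Brion, \emph{Moduli of affine schemes with reductive group action}, J. Algebraic Geom. \textbf{14} (2005), 83--117.

\bibitem[AS]{AS} J.-P.~Allouche and J.~Shallit, \emph{The ring of $k$-regular sequences}, Theoret. Comput. Sci. \textbf{98} (1992), 163--197.

\bibitem[BT]{BT} T.~Becker and R.~Terpereau, \emph{Moduli spaces of $(G,h)$-constellations}, Transform. Groups \textbf{20} (2015); arXiv:1203.2937.

\bibitem[CI]{CI} A.~Craw and A.~Ishii, \emph{Flops of $G$-Hilb and equivalences of derived categories by variation of GIT quotient}, Duke Math. J. \textbf{124} (2004), 259--307.

\bibitem[Hil]{Hil} L.~Hille, \emph{Moduli of representations, quiver Grassmannians, and Hilbert schemes}, arXiv:1505.06008.

\bibitem[Jan]{Jan} S.~Jansou, \emph{Le sch\'ema Quot invariant}, J. Algebra \textbf{306} (2006), 461--493.

\bibitem[Kin]{Kin} A.~D.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford (2) \textbf{45} (1994), 515--530.

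\bibitem[Lan]{Lan} S.~G.~Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. (2) \textbf{101} (1975), 88--110.

\bibitem[Lun]{Lun} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33} (1973), 81--105.

\bibitem[Rei]{Rei} M.~Reineke, \emph{Every projective variety is a quiver Grassmannian}, Algebr. Represent. Theory \textbf{16} (2013); arXiv:1204.5730.

\bibitem[SGA1]{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[TZ]{TZ} R.~Terpereau and A.~Zamora, \emph{Stability conditions and related filtrations for $(G,h)$-constellations}, Internat. J. Math. \textbf{28} (2017); arXiv:1506.08706.

\end{thebibliography}

\end{document}
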